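\documentclass[12pt,a4paper,oneside]{amsart}
\usepackage[a4paper,margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{mainth}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\Hol}{\mathrm{Hol}}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Span}{Span}

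\title[Hereditary completeness for weights of arbitrary decay]{Failure of hereditary completeness for exponentials in $L^2$-spaces with weights of arbitrary decay}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We show that $L^2(w)$ contains a complete and minimal system of exponentials with real frequencies which is not hereditarily complete whenever $w$ is integrable on $(-\pi,\pi)$ and $1/w$ is locally integrable there. The weight may decay at the endpoints arbitrarily fast. A single set of frequencies serves all larger weights, and local integrability of $1/w$ is necessary for this. We also construct such systems for weights which have, in addition, finitely many interior zeros of finite order.
\end{abstract}
\maketitle

\section{Introduction}
Let $\{v_n\}_{n\in\N}$ be a system of vectors in a Hilbert space $H$. It is called {\it exact} if it is complete and minimal, that is, if it spans a dense subspace and none of its vectors lies in the closed span of the others. In this case there is exactly one biorthogonal system $\{v_n^*\}$, and each $x\in H$ has a formal Fourier series $\sum_n (x,v_n^*)v_n$. The least one can ask of this series is that $x$ belong to the closed span of its terms. This holds for all $x$ precisely when the system has the following property.

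\begin{definition}
An exact system is {\it hereditarily complete} if all the mixed systems $\{v_n\}_{n\notin A}\cup\{v_n^*\}_{n\in A}$, $A\subset\N$, are complete.
\end{definition}

The link between this notion and spectral synthesis for operators goes back to Markus \cite{M}. For exact systems of exponentials $\E(\Lambda)=\{e^{i\lambda t}\}_{\lambda\in\Lambda}$ in $L^2(-\pi,\pi)$, Young \cite{Y} proved that the biorthogonal system is complete. Baranov, Belov and Borichev \cite{BBB1} showed that hereditary completeness may nevertheless fail, and Baranov, Belov and Kulikov \cite{BBK} found a large family of such examples. For de Branges spaces and for Gaussian Gabor systems see \cite{BBB2,BBB3}.

The weighted problem was taken up by Semenov \cite{S}. For each $0<\alpha<1$ he constructed a set $\Lambda_\alpha\subset\R$ such that $\E(\Lambda_\alpha)$ is exact and not hereditarily complete in $L^2(w)$ whenever $w(t)\asymp(\pi-|t|)^\alpha$. His argument uses the integrability of $1/w$, an equivalent area norm and the asymptotics of Bessel functions.

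For weights which vanish faster, even exactness needs an argument. Zeros of finite order can be compensated by deleting finitely many elements of the trigonometric system (see \cite{YH,AS}). Arefev and Semenov \cite{AS} observed that this is impossible if the weight decays faster than every power. They also proved that deleting a lacunary set does not help if the decay is fast enough. In this paper we construct exact systems which are not hereditarily complete with no assumption on the decay or the regularity of the weight at the endpoints.

\section{Main results}
A {\it weight} is an integrable, almost everywhere positive function $w$ on $(-\pi,\pi)$. The inner product of $L^2(w)$ is $(f,g)_w=\int_{-\pi}^{\pi}f\overline g\,w\,dt$. We write $L^1_{\loc}$ for the functions integrable on compact subsets of the open interval $(-\pi,\pi)$.

\begin{definition}
A {\it majorant} is an even function $\varphi:(-\pi,\pi)\to(0,1]$ which is nonincreasing on $[0,\pi)$. The class $\K_\varphi$ consists of all weights $w$ such that $\varphi^2/w\in L^1(-\pi,\pi)$.
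\end{definition}

\begin{remark}\label{rem:maj}
For every $v\in L^1_{\loc}$ there is a majorant with $\varphi^2v\in L^1(-\pi,\pi)$: take a step function which decreases fast enough. Hence the union of the classes $\K_\varphi$ is the set of all weights with $1/w\in L^1_{\loc}$.
\end{remark}

\begin{mainth}\label{thm:main}
For every majorant $\varphi$ there exist a discrete set $\Lambda\subset\R$ and a function $h\in C[-\pi,\pi]$ such that the following holds for every $w\in\K_\varphi$.
\begin{enumerate}
\item The system $\E(\Lambda)$ is exact in $L^2(w)$, and its biorthogonal system is complete.
\item The system $\E(\Lambda)$ is not hereditarily complete in $L^2(w)$. More precisely, $h$ does not belong to the closed span of the terms of its Fourier series.
\end{enumerate}
\end{mainth}

The choice $\varphi(t)=\exp(-1/(\pi-|t|))$ already gives a single set $\Lambda$ which works for all $w\asymp(\pi-|t|)^\alpha$ in the whole range $\alpha>-1$. For $\alpha\leq-1$ the exponentials do not belong to the space. The same set works for all weights with $1/w\in L^1(-\pi,\pi)$, in particular for all Muckenhoupt $A_2$ weights.

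For a set of frequencies which also serves the larger weights, our hypothesis is optimal.

\begin{mainth}\label{thm:sharp}
For a weight $w$ the following are equivalent:
\begin{enumerate}
\item $1/w\in L^1_{\loc}$;
\item there is $\Lambda\subset\R$ such that $\E(\Lambda)$ is exact and not hereditarily complete in $L^2(v)$ for every weight $v\geq w$;
\item there is $\Lambda\subset\R$ such that $\E(\Lambda)$ is minimal in $L^2(w)$ and complete in $L^2(1+w)$.
\end{enumerate}
\end{mainth}

If the frequencies are adapted to one weight, then interior zeros can be allowed as well.

\begin{mainth}\label{thm:zeros}
Let $w$ be a weight such that $|P|^2/w\in L^1_{\loc}$ for some polynomial $P\not\equiv0$. Then there is a discrete set $\Lambda\subset\R$ such that $\E(\Lambda)$ is exact and not hereditarily complete in $L^2(w)$.
\end{mainth}

This covers all generalized Jacobi weights $\prod_{j=1}^r|t-t_j|^{\alpha_j}$ with distinct $t_j$ and $\alpha_j>-1$. It also covers their products with arbitrary bounded positive continuous functions on $(-\pi,\pi)$. Our method does not reach interior zeros of infinite order or infinitely many interior singularities of $1/w$, and we leave the following question open.

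{\bf Question.} {\it Does the conclusion of Theorem~\ref{thm:zeros} hold for every weight?}

We take from \cite{BBB1,BBB3,BBK,S} the idea of moving lacunary groups of zeros of a generating function. The deletion of finitely many frequencies in Theorem~\ref{thm:zeros} is the device of \cite{YH,AS}. We add two ingredients. One is a product of cosines adapted to $\varphi$, which replaces the Bessel function of \cite{S}. The other is an inductive way of moving zeros which needs no formula for the norm.

Section~\ref{sect:Prelim} introduces the spaces of entire functions and the initial generating function. The three theorems are proved in Section~\ref{sect:Proof}. Two auxiliary statements used there are established in Section~\ref{sect:Tech}.

\subsection{Notations}
The relation $U\lesssim V$ means that $U\leq CV$ with a constant $C$, and $U\asymp V$ means that both $U\lesssim V$ and $V\lesssim U$. By $\Hol$ we denote the space of entire functions with the topology of locally uniform convergence, and by $\Ker f$ the set of zeros of $f\in\Hol$. The Bernstein space $\B$ consists of the entire functions of exponential type at most $\pi$ which are bounded on $\R$. Its norm is $\|f\|_\infty=\sup_\R|f|$.

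\section{Preliminary results}\label{sect:Prelim}
We recall a classical inequality (see \cite{L}). If $f$ is entire, of exponential type at most $\sigma$ and bounded on $\R$, then
\begin{equation}\label{eq:poisson}
\log|f(x+iy)|\leq\sigma|y|+\frac{|y|}{\pi}\int_\R\frac{\log|f(t)|}{(t-x)^2+y^2}\,dt,\qquad y\ne0.
\end{equation}
In particular, $|f(z)|\leq\|f\|_\infty e^{\sigma|\Im z|}$.

For a finite measure $\nu$ on $[-\pi,\pi]$ put $\widehat\nu(z)=\int e^{-itz}\,d\nu(t)$ and
\[
J_z\nu(t)=i\int_{[-\pi,t]}e^{iz(t-s)}\,d\nu(s),\qquad -\pi<t<\pi.
\]
The same notation is used for integrable functions. By Fubini's theorem,
\begin{equation}\label{eq:div}
\widehat{J_\lambda\nu}(z)=\frac{\widehat\nu(z)}{z-\lambda}\qquad\text{whenever }\widehat\nu(\lambda)=0.
\end{equation}

As in \cite{S}, let $\F_w$ be the Hilbert space of all $\widehat u$ with $\|\widehat u\|^2=\int_{-\pi}^\pi|u|^2/w\,dt<\infty$. Since $w$ is integrable, $\F_w$ is continuously embedded in $\B$. The map $f\mapsto\widehat{fw}$ is unitary from $L^2(w)$ onto $\F_w$, and $(f,e^{i\lambda t})_w=\widehat{fw}(\lambda)$ for real $\lambda$.

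Thus $\E(\Lambda)$ is complete if and only if $\Lambda$ is a uniqueness set for $\F_w$. It is minimal if and only if for each $\lambda\in\Lambda$ some $g_\lambda\in\F_w$ vanishes on $\Lambda\setminus\{\lambda\}$ and not at $\lambda$. For an exact system the functions $g_\lambda$ are, up to scalar factors, the images of the biorthogonal vectors.

\begin{lemma}\label{lem:crit}
Let $\E(\Lambda)$ be exact in $L^2(w)$ and let $\Lambda_1\subset\Lambda$. Suppose that $F\in\F_w$ vanishes on $\Lambda\setminus\Lambda_1$ and does not lie in the closed span of $\{g_\lambda\}_{\lambda\in\Lambda_1}$. Then $\E(\Lambda)$ is not hereditarily complete.
\end{lemma}
\begin{proof}
Subtract from $F$ its orthogonal projection onto this span. The difference is nonzero, vanishes on $\Lambda\setminus\Lambda_1$, and is orthogonal to $g_\lambda$ for all $\lambda\in\Lambda_1$.
\end{proof}

For a majorant $\varphi$ let $X_\varphi$ be the Banach space of all $\widehat u$ with $\|\widehat u\|_{X_\varphi}=\|u/\varphi\|_{L^\infty(-\pi,\pi)}<\infty$. We have continuous embeddings
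\begin{equation}\label{eq:sandwich}
X_\varphi\subset\F_w\subset\B\qquad\text{for every }w\in\K_\varphi.
\end{equation}

\subsection{The cosine generator}
Our starting point is a Bernoulli convolution with very little mass near $\pm\pi$, whose Fourier transform still has enough zeros to be determined by them.

\begin{proposition}\label{prop:theta}
For every majorant $\varphi$ there is an even probability measure $\nu$ on $[-\pi,\pi]$ such that $\nu$ and $\Theta=\widehat\nu$ have the following properties.
\begin{enumerate}
\item[(a)] The function $\Theta$ has infinitely many zeros, and they are all real and simple.
\item[(b)] We have $\nu([t,\pi])\lesssim\varphi(t)$ for $0\leq t<\pi$.
\item[(c)] There is an unbounded set $\mathcal S\subset(0,\infty)$ such that $\Theta(\,\cdot+p)\to\Theta$ in $\Hol$ as $p\to\infty$, $p\in\mathcal S$.
\item[(d)] If $T$ is entire and $|T(z)\Theta(z)|\lesssim(1+|z|)^Ne^{\pi|\Im z|}$ for some $N\in\N$, then $T$ is a polynomial.
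\end{enumerate}
\end{proposition}

The proof is given in Subsection~\ref{subs:theta}. Put $\Gamma=\Ker\Theta$ and let $\gamma\in\Gamma$. In the definition of $J_\gamma\nu(t)$ we may integrate over $(t,\pi]$ instead of $[-\pi,t]$, at the cost of a sign. Hence $|J_\gamma\nu(t)|\leq\nu([|t|,\pi])$, and \eqref{eq:div} and (b) give
\begin{equation}\label{eq:unif}
\sup_{\gamma\in\Gamma}\left\|\frac{\Theta}{z-\gamma}\right\|_{X_\varphi}<\infty.
\end{equation}

For $d\geq1$ let $\RR_d$ be the linear space of entire functions of the form $\Theta r$, where $r$ is rational and $r(z)=O(|z|^{-d})$ at infinity. Such an $r$ has only simple poles, all in $\Gamma$. Therefore
\[
\RR_d\subset\RR_1=\Span\{\Theta/(z-\gamma)\}_{\gamma\in\Gamma}\subset X_\varphi.
\]
Let $\GG_d$ be the set of those $\Theta r\in\RR_d$ which have only real simple zeros and satisfy $z^dr(z)\to1$ at infinity.

\section{Proofs of the theorems}\label{sect:Proof}

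\subsection{The reformulation}
Fix $\varphi$ and $\Theta$. We work with an integer $d\geq1$ and a pair of Banach spaces $X,Y$ of one of the following two kinds:
\begin{enumerate}
\item[(I)] $d=1$, $X=X_\varphi$ and $Y=\B$;
\item[(II)] $X=Y$ is a Hilbert space which contains $\RR_d$ and is continuously embedded in $\B$.
\end{enumerate}
In both cases $\RR_d\subset X\subset Y\subset\B$, and the closed unit ball of $Y$ is compact in $\Hol$. The compactness follows from Montel's theorem, combined in case (II) with the weak compactness of the ball.

\begin{proposition}\label{prop:main}
Let $G_0\in\GG_d$ with $G_0(0)\ne0$, let $B\subset\Ker G_0$ be finite, and let $\eps>0$. There exist an entire function $G$ with real simple zeros, whose zero set $\Lambda$ contains $B$, a set $\Lambda_1\subset\Lambda\setminus B$, and an entire function $F$ with the following properties, where $g_\lambda=G/(z-\lambda)$.
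\begin{enumerate}
\item The functions $F$ and $g_\lambda$, $\lambda\in\Lambda$, lie in the closure of $\RR_d$ in $X$. For $\beta\in B$ we have $\|g_\beta-G_0/(z-\beta)\|_X<\eps$.
\item The set $\Lambda$ is a uniqueness set for $Y$.
\item The function $F$ vanishes on $\Lambda\setminus\Lambda_1$ and does not lie in the closed span of $\{g_\lambda\}_{\lambda\in\Lambda_1}$ in $Y$.
\end{enumerate}
\end{proposition}

We prove this in the next two subsections.

\subsection{Construction of the system}
At each step we move a few distant zeros. This changes the generating function by a vector of large norm, but has little effect on its quotient by $z-\lambda$ for a fixed zero $\lambda$. One step is described by the next lemma, which is proved in Subsection~\ref{subs:step}.

\begin{lemma}\label{lem:step}
Let $G\in\GG_d$, let $N\geq1$, and let $E$ be a finite-dimensional subspace of $\Hol$. For all sufficiently large $p\in\mathcal S$ one can choose an integer $1\leq k\leq3d+1$ and real numbers $x_j=p+o(p)$, $y_j=p+o(p)$, $1\leq j\leq k$, such that the functions
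\[
G^-=G\prod_{j<k}\frac{z-y_j}{z-x_j},\qquad G^+=G\prod_{j\leq k}\frac{z-y_j}{z-x_j}
\]
belong to $\GG_d$ and, with $\Delta=G^+-G^-$, the following holds as $p\to\infty$.
\begin{enumerate}
\item We have $\|G^--G\|_X\to0$, and $\|(G^\pm-G)/(z-\lambda)\|_X\to0$ for each fixed $\lambda\in\Ker G$.
\item For each fixed integer $l\geq0$ we have $z^lG^+=p^l(\Delta+\rho_l)+P_lG$, where $\|\rho_l\|_X\to0$ and $P_l$ is a polynomial of degree at most $l$, depending on $p$.
\item There is a continuous linear functional $L$ on $\Hol$ such that $L|_E=0$, $L(\Delta)=N$ and $|L(f)|\leq3\|f\|_Y$ for all $f\in Y$.
\end{enumerate}
\end{lemma}

Note also that $G^\pm\to G$ and $\Delta\to0$ in $\Hol$, and that $\Delta=(x_k-y_k)G^+/(z-y_k)$.

In Proposition~\ref{prop:main} we may assume that $\eps<1/2$ is as small as we wish. Put $\eps_n=4^{-n}\eps$ and $F_0=G_0$, and choose $p_0\geq1$ with $B\subset[-p_0,p_0]$. We define $G_n\in\GG_d$, real numbers $p_n,q_n,v_n$ and functionals $L_n$ by induction. At step $n$ we apply Lemma~\ref{lem:step} with $G=G_{n-1}$, $N=n$ and
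\[
E=\Span\bigl(\{z^lG_{n-1}\}_{0\leq l\leq n}\cup\{G_{n-1}/(z-v_s)\}_{1\leq s<n}\bigr).
\]
For a large $p=p_n$ we put $G_n=G^+$, $L_n=L$, $q_n=x_k$, $v_n=y_k$ and
\[
c_n=\frac{q_n-v_n}{n},\qquad b_n=\frac{\Delta}{n}=\frac{c_nG_n}{z-v_n},\qquad F_n=G_n\prod_{s=1}^n\frac{z-q_s}{z-v_s}.
\]
Thus $L_n(b_n)=1$. We take $p_n$ so large that the following conditions hold.
\begin{enumerate}
\item[(C1)] We have $p_n>4p_{n-1}$, and all points $x_j,y_j$ of step $n$ lie within $4^{-n}p_n$ of $p_n$.
\item[(C2)] For all $\lambda\in\Ker G_{n-1}$ with $|\lambda|\leq2p_{n-1}$ and all $1\leq s<n$,
\[
\left\|\frac{G_n-G_{n-1}}{z-\lambda}\right\|_X\leq\eps_n,\qquad \left\|c_s\frac{G_n-G_{n-1}}{z-v_s}\right\|_Y\leq\eps_n.
\]
\item[(C3)] We have $\|F_n-F_{n-1}\|_X\leq\eps_n$.
\item[(C4)] We have $|b_n(0)|\leq\eps_n$, and $|L_s(b_n)|\leq\eps_n$ for $1\leq s<n$.
\item[(C5)] We have $|p_s^{-l}L_s(z^lG_n)-s|<1$ for $1\leq s\leq n$ and $0\leq l\leq s$.
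\end{enumerate}

Let us check that this is possible. Condition (C1) is immediate. It implies that the steps after the $n$-th do not change the zeros in the disk $|z|\leq2p_n$. In particular, $v_1,\dots,v_n$ are distinct zeros of $G_n$, and $F_n\in\RR_d$. Condition (C2) follows from Lemma~\ref{lem:step}(1). So does (C3), because
\[
F_n-F_{n-1}=(G^--G_{n-1})\prod_{s<n}\frac{z-q_s}{z-v_s}
\]
and the product is a fixed linear combination of $1$ and the fractions $1/(z-v_s)$. Condition (C4) holds since $\Delta\to0$ in $\Hol$. For $s<n$, condition (C5) is inherited from the previous step, since $G^+\to G_{n-1}$ in $\Hol$. For $s=n$, parts (2) and (3) of the lemma give $p^{-l}L(z^lG^+)=n+L(\rho_l)\to n$.

\subsection{Properties of the system}
Let $\Pi$ be the product of the factors $(z-y_j)/(z-x_j)$ over all steps. It converges by (C1), and $G_n\to G=G_0\Pi$ in $\Hol$. In the disk $|z|\leq2p_n$ the functions $G$ and $G_n$ have the same zeros. Hence the zeros of $G$ are real and simple, and $\Lambda=\Ker G$ contains $B$. Put $\Lambda_1=\{v_n\}_{n\geq1}\subset\Lambda\setminus B$.

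By (C2), $G_n/(z-\lambda)\to g_\lambda$ in $X$ for each $\lambda\in\Lambda$. For $\lambda\in B$ the total change is at most $\sum\eps_n<\eps$. By (C3), the functions $F_n$ converge in $X$ to a function $F$ with $\|F-G_0\|_X<\eps$, and $F$ vanishes on $\Lambda\setminus\Lambda_1$. This proves (1) and the first assertion of (3).

\smallskip
{\it The set $\Lambda$ is a uniqueness set for $Y$.} Let $f\in Y$ vanish on $\Lambda$, so that $f=TG$ with $T$ entire. The disks $D_n=\{|z-p_n|<p_n/2\}$ are disjoint. For a factor of step $n$, condition (C1) gives
\[
\left|\frac{z-x_j}{z-y_j}\right|\leq
\begin{cases}
1+8\cdot4^{-n},& z\notin D_n,\\
1+|z|,& z\in D_n,\ |z-y_j|\geq1.
\end{cases}
\]
Hence $|1/\Pi(z)|\lesssim(1+|z|)^{3d+1}$ outside the unit disks centered at the points $y_j$ of all steps. Also $|\Theta/G_0|\lesssim|z|^d$ for large $|z|$. Since $f\in\B$, we obtain
\[
|T(z)\Theta(z)|\lesssim(1+|z|)^{4d+1}e^{\pi|\Im z|}
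\]
outside these unit disks. The components of their union have uniformly bounded diameters, so the maximum principle extends the estimate to $\CC$. By Proposition~\ref{prop:theta}(d), $T$ is a polynomial.

Suppose that $T\not\equiv0$. We may assume that $T$ is monic, of degree $m\geq0$. Passing to the limit in (C5), we get $|p_s^{-l}L_s(z^lG)-s|\leq1$ for $l\leq s$. Therefore
\[
3\|f\|_Y\geq|L_s(TG)|\geq(s-1)p_s^m-C_T(s+1)p_s^{m-1}
\]
for all large $s$. The right-hand side tends to infinity. This contradiction proves (2).

\smallskip
{\it The function $F$ is not in the closed span.} Put $e_n=c_ng_{v_n}$. By (C2),
\begin{equation}\label{eq:tail}
\left\|e_n-\frac{c_nG_m}{z-v_n}\right\|_Y\leq\sum_{j>m}\eps_j=\frac{\eps_m}{3},\qquad m\geq n.
\end{equation}
We claim that
\begin{equation}\label{eq:almost}
|e_n(0)|\leq C\eps_n,\qquad |L_s(e_n)-\delta_{s,n}|\leq2\eps_n\qquad\text{for all }s,n\geq1,
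\end{equation}
where $C$ depends only on the embedding $Y\subset\B$. The first inequality, and the second one for $s\leq n$, follow from (C4), the equality $L_n(b_n)=1$ and \eqref{eq:tail} with $m=n$. For $s>n$ the functional $L_s$ annihilates $G_{s-1}/(z-v_n)$, and we use \eqref{eq:tail} with $m=s-1$.

Let $f=\sum a_ne_n$ be a finite sum, and choose $s$ with $|a_s|=\max_n|a_n|$. By \eqref{eq:almost}, $|a_s|/2\leq|L_s(f)|\leq3\|f\|_Y$. Consequently,
\[
|f(0)|\leq 6\|f\|_Y\sum_nC\eps_n=2C\eps\|f\|_Y.
\]
This inequality extends to the closed span of $\{e_n\}$ in $Y$. It fails for $f=F$ if $\eps$ is small enough, because $\|F-G_0\|_X<\eps$ and $G_0(0)\neq0$. Proposition~\ref{prop:main} is proved. \qed

\subsection{Proof of Theorem~\ref{thm:main}}
Apply Proposition~\ref{prop:main} in case (I), with $B=\emptyset$ and $G_0=\Theta/(z-\gamma)$ for some $\gamma\in\Gamma$. Let $w\in\K_\varphi$. By \eqref{eq:sandwich} and Lemma~\ref{lem:crit}, the system $\E(\Lambda)$ is exact and not hereditarily complete in $L^2(w)$.

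The restrictions of $F$ and $g_\lambda$ to $\R$ belong to $C_0(\R)$. By the Hahn--Banach theorem there is a finite complex measure $\mu$ on $\R$ such that $\int F\,d\mu=1$ and $\int g_\lambda\,d\mu=0$ for $\lambda\in\Lambda_1$. The function $h(t)=\int e^{ixt}\,d\overline\mu(x)$ is continuous and does not depend on $w$. For $\widehat u\in\F_w$ we have $(u/w,h)_w=\int\widehat u\,d\mu$. Hence the Fourier coefficients of $h$ vanish on $\Lambda_1$. The vector of $L^2(w)$ corresponding to $F$ is orthogonal to $\E(\Lambda\setminus\Lambda_1)$ but not to $h$. This proves (2).

It remains to show that the biorthogonal system is complete. We use a classical device of the theory of exponential series, a variant of Leont'ev's interpolating function. Write $g_\lambda=\widehat{u_\lambda}$, and let $f\in L^2(w)$ satisfy $\int u_\lambda\overline f\,dt=0$ for all $\lambda\in\Lambda$. By the Cauchy--Schwarz inequality, $\varphi f\in L^1(-\pi,\pi)$. Fix $\lambda_0\in\Lambda$ and put $u=u_{\lambda_0}$. For $\psi\in C_c^\infty(-\pi,\pi)$ define
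\[
\Omega_\psi(z)=\int_{-\pi}^\pi\bigl[\widehat\psi(z)J_zu(t)-\widehat u(z)J_z\psi(t)\bigr]\overline{f(t)}\,dt.
\]
The expression in brackets equals
\[
i\int_{-\pi}^\pi\int_{-\pi}^\pi\bigl(\mathbf 1_{s<t}-\mathbf 1_{s'<t}\bigr)u(s)\psi(s')e^{-iz(s+s'-t)}\,ds\,ds'.
\]
Here the integrand vanishes unless $t$ lies between $s$ and $s'$. In that case $|s+s'-t|\leq\pi$ and $|u(s)\psi(s')|\lesssim\varphi(s)\varphi(s')\leq\varphi(t)$. So the bracket is $O(\varphi(t)e^{\pi|\Im z|})$, and $\Omega_\psi\in\B$.

For $\lambda\in\Lambda\setminus\{\lambda_0\}$ we have $\widehat u(\lambda)=0$ and, by \eqref{eq:div}, $J_\lambda u=(u_\lambda-u)/(\lambda-\lambda_0)$. Hence $\Omega_\psi(\lambda)=0$. Since $\Lambda$ is a uniqueness set for $\B$, it follows that $\Omega_\psi=c(\psi)\widehat u$, where the number $c(\psi)$ depends linearly on $\psi$.

Now take $\chi\in C_c^\infty(-\pi,\pi)$, $\zeta\in\CC\setminus\Lambda$ and $\psi=\chi'-i\zeta\chi$. Then $\widehat\psi(\zeta)=0$ and $J_\zeta\psi=i\chi$. Evaluating $\Omega_\psi$ at $\zeta$, we find
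\[
c(\chi')-i\zeta c(\chi)=-i\int_{-\pi}^\pi\chi\overline f\,dt.
\]
As $\zeta$ is arbitrary, $c(\chi)=0$ for every test function $\chi$. So the left-hand side always vanishes, and $f=0$. \qed

\begin{remark}
Let $1\leq p<\infty$ and let $w$ be a weight with $\varphi w^{-1/p}\in L^{p'}(-\pi,\pi)$, where $1/p+1/p'=1$. Under the unweighted pairing, the dual of $L^p(w)$ lies between $\varphi L^\infty$ and $L^1$. The proof uses nothing else. Thus the same system is complete and minimal in $L^p(w)$, its coefficient functionals separate points, and the same $h$ is not in the closed span of the terms of its series.
\end{remark}

\subsection{Proof of Theorem~\ref{thm:sharp}}
If $w\in\K_\varphi$, then every weight $v\geq w$ is in $\K_\varphi$. So (1) implies (2) by Remark~\ref{rem:maj} and Theorem~\ref{thm:main}. Clearly (2) implies (3).

Assume (3), and let $g_\lambda\in\F_w$ be the functions given by minimality. The space $\F_{1+w}$ contains $\F_w$ and the Fourier transforms of all bounded functions on $(-\pi,\pi)$. By completeness, a function in $\F_{1+w}$ which vanishes on $\Lambda$ outside a finite set $B\subset\Lambda$ is a linear combination of $g_\beta$, $\beta\in B$.

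Fix $\lambda_0\in\Lambda$ and write $g_{\lambda_0}=\widehat u$. For $\lambda\in\Lambda\setminus\{\lambda_0\}$ the function $J_\lambda u$ is bounded and continuous. By \eqref{eq:div} its Fourier transform is a combination of $g_\lambda$ and $g_{\lambda_0}$, and so $\int|J_\lambda u|^2/w\,dt<\infty$.

Suppose that $1/w$ is not integrable in any neighborhood of some $t_0\in(-\pi,\pi)$. Then $J_\lambda u(t_0)=0$ for all these $\lambda$. In other words, the Fourier transform of $u\mathbf 1_{(-\pi,t_0)}$ vanishes on $\Lambda\setminus\{\lambda_0\}$. Hence $u\mathbf 1_{(-\pi,t_0)}$ is a constant multiple of $u$, which means that $u$ vanishes almost everywhere on one side of $t_0$. We can therefore find a nonzero $\chi\in C_c^\infty(\R)$ such that the bounded function $u*\chi$ is supported in $[-\pi,\pi]$. Its transform $\widehat u\widehat\chi$ vanishes on $\Lambda\setminus\{\lambda_0\}$ and is not a multiple of $\widehat u$. This contradiction proves (1). \qed

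\subsection{Proof of Theorem~\ref{thm:zeros}}
We may assume that all zeros of $P$ lie in $(-\pi,\pi)$, since the other linear factors are locally bounded away from zero on this interval. Put $m=\deg P$. By Remark~\ref{rem:maj} there is a majorant $\varphi$ with $\varphi^2|P|^2/w\in L^1(-\pi,\pi)$. Let $\Theta$ be the corresponding generator. Take $\chi\in C_c^\infty(-\pi,\pi)$ equal to $1$ near the zeros of $P$, and put
\[
X=\F_w+\{\widehat{\chi Q}: Q\text{ is a polynomial},\ \deg Q<m\}.
\]
We make $X$ a Hilbert space by taking the orthogonal sum of $\F_w$ and a finite-dimensional algebraic complement. Then $X$ is continuously embedded in $\B$.

Let $d\geq m+2$ and $\widehat u\in\RR_d$. Then $|u|\lesssim\varphi$, and $u\in C^m$ because $\widehat u(x)=O(|x|^{-m-2})$. Let $Q$ be the Hermite interpolation polynomial of $u$ at the zeros of $P$. We have $|u-\chi Q|\lesssim\varphi|P|$, so the Fourier transform of $u-\chi Q$ lies in $\F_w$. Thus $\RR_d\subset X$.

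Let $\varrho:X\to X/\F_w$ be the quotient map. The finite-dimensional spaces $\varrho(\RR_d)$ decrease with $d$, so we can fix $d\geq m+2$ with $\varrho(\RR_d)=\varrho(\RR_{d+1})$. Denote this space by $V$. Take distinct $\gamma_1,\dots,\gamma_d\in\Gamma$ and put $G_0=\Theta/\prod_{j=1}^d(z-\gamma_j)$. By partial fractions, the functions $G_0/(z-\beta)$, $\beta\in\Ker G_0$, span $\RR_{d+1}$. Choose a finite set $B\subset\Ker G_0$ such that the vectors $\varrho(G_0/(z-\beta))$, $\beta\in B$, form a basis of $V$.

Apply Proposition~\ref{prop:main} in case (II). If $\eps$ is small, then $\{\varrho(g_\beta)\}_{\beta\in B}$ is also a basis of $V$. Hence for every $f$ in the closure of $\RR_d$ there is a unique $\widetilde f\in\F_w$ with $f-\widetilde f\in\Span\{g_\beta\}_{\beta\in B}$. The functions $f$ and $\widetilde f$ agree on $\Lambda'=\Lambda\setminus B$. We show that $\Lambda'$ is the required set.

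The functions $\widetilde g_\lambda$, $\lambda\in\Lambda'$, show that $\E(\Lambda')$ is minimal in $L^2(w)$. If $f\in\F_w$ vanishes on $\Lambda'$, then $f\in\Span\{g_\beta\}_{\beta\in B}$ by Proposition~\ref{prop:main}(2). Since $\varrho(f)=0$, we get $f=0$. So $\E(\Lambda')$ is complete.

Finally, $\widetilde F$ vanishes on $\Lambda'\setminus\Lambda_1$. Suppose that it lies in the closed span of $\{\widetilde g_\lambda\}_{\lambda\in\Lambda_1}$. Then $F=f+\sum_{\beta\in B}a_\beta g_\beta$, where $f$ is in the closed span of $\{g_\lambda\}_{\lambda\in\Lambda_1}$ in $X$. Both $F$ and $f$ vanish on $B$, so all $a_\beta$ are zero. This contradicts Proposition~\ref{prop:main}(3), and Lemma~\ref{lem:crit} completes the proof. \qed

\section{Technical lemmas}\label{sect:Tech}

\subsection{Proof of Lemma~\ref{lem:step}}\label{subs:step}
Constants in this subsection may depend on $G$ and $N$, but not on $p$. Put $K=3d+1$ and fix distinct $\gamma_1,\dots,\gamma_K\in\Gamma$. They are nonzero, since $\Theta(0)=1$. By Proposition~\ref{prop:theta}(c) and Hurwitz's theorem there are $x_j\in\Gamma$ with $x_j-p\to\gamma_j$. For large $p$ they are distinct zeros of $G$, and $|G(p)|\asymp p^{-d}$.

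Choose provisionally distinct points $y_1,\dots,y_K$ in $[p+p^{1/3},p+p^{1/3}+1]\setminus\Ker G$. Put
\[
G^{(0)}=G,\qquad \psi_j=\frac{G^{(j-1)}}{z-x_j},\qquad G^{(j)}=(z-y_j)\psi_j,\qquad \Delta_j=G^{(j)}-G^{(j-1)}=(x_j-y_j)\psi_j.
\]
Then $G^{(j)}\in\GG_d$, $\psi_j\in\RR_d$ and $|G^{(j)}(p)|\asymp p^{j/3-d}$. We claim that for some $k\leq K$
\begin{equation}\label{eq:k}
\|\psi_j\|_X\lesssim p^{-2/3}\quad(j<k),\qquad \|\psi_k\|_X\lesssim\|\psi_k\|_Y,\qquad \|\psi_k\|_Y\gtrsim p^{-2/3}.
\end{equation}

In case (II), let $k$ be the first index with $\|\psi_k\|_X\geq p^{-2/3}$. Such an index exists for large $p$. Otherwise $\|G^{(K)}-G\|_\infty\lesssim p^{-1/3}$, whereas $|G^{(K)}(p)|\asymp p^{1/3}$.

In case (I), take $k=2$. The function $G$ is a fixed finite sum $\sum a_\gamma\Theta/(z-\gamma)$. Hence
\[
\frac{G}{z-x_j}=\sum\frac{a_\gamma}{x_j-\gamma}\left(\frac{\Theta}{z-x_j}-\frac{\Theta}{z-\gamma}\right),
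\]
and \eqref{eq:unif} gives $\|G/(z-x_j)\|_X\lesssim1/p$. In particular, $\|\psi_1\|_X\lesssim1/p$. Next,
\[
\psi_2=\frac{x_1-y_1}{x_1-x_2}\cdot\frac{G}{z-x_1}+\frac{x_2-y_1}{x_2-x_1}\cdot\frac{G}{z-x_2},
\]
so $\|\psi_2\|_X\lesssim p^{-2/3}$. On the other hand, $\|\psi_2\|_Y\geq|\psi_2(p)|\asymp p^{-2/3}$. This proves \eqref{eq:k}.

We keep $y_1,\dots,y_{k-1}$ and choose a new real $y_k\notin\Ker G^{(k-1)}$ such that $N\leq|x_k-y_k|\,\|\psi_k\|_Y\leq2N$. The functions $G^{(k)}$ and $\Delta_k$ are redefined accordingly. Then $|x_k-y_k|\lesssim p^{2/3}$, the functions $G^-=G^{(k-1)}$ and $G^+=G^{(k)}$ belong to $\GG_d$, and $\Delta=\Delta_k$. By \eqref{eq:k},
\begin{equation}\label{eq:delta}
\|\Delta_j\|_X\lesssim p^{-1/3}\quad(j<k),\qquad \|\Delta\|_X\lesssim1,\qquad \|\Delta\|_Y\geq N.
\end{equation}

The first assertion of (1) is now clear. For the second one we use the identity
\begin{equation}\label{eq:ident}
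(z-x_j)\Delta_j=(x_j-y_j)G^{(j-1)}=(x_j-y_j)(G+\Delta_1+\dots+\Delta_{j-1}).
\end{equation}
A fixed $\lambda\in\Ker G$ is a zero of all $G^{(j)}$ when $p$ is large. Dividing \eqref{eq:ident} by $z-\lambda$, we get
\[
\frac{\Delta_j}{z-\lambda}=\frac{\Delta_j}{x_j-\lambda}-\frac{x_j-y_j}{x_j-\lambda}\cdot\frac{G^{(j-1)}}{z-\lambda}.
\]
By \eqref{eq:delta} and induction on $j$, we have $\|\Delta_j/(z-\lambda)\|_X\to0$ for all $j\leq k$. This gives (1).

Identity \eqref{eq:ident} also shows that $z\Delta_j-p\Delta_j$ is a linear combination of $G,\Delta_1,\dots,\Delta_j$ with coefficients $o(p)$. Starting from $G^+=G+\sum_{j\leq k}\Delta_j$, we obtain by induction on $l$
\[
z^lG^+=p^l\sum_{j\leq k}(1+o(1))\Delta_j+P_lG,\qquad\deg P_l\leq l,
\]
where the terms $o(1)$ are scalars. Together with \eqref{eq:delta} this gives (2).

To prove (3), let $U$ be the closed ball of radius $N/3$ about the origin in $Y$. It is compact in $\Hol$, so $E+U$ is closed and absolutely convex in $\Hol$. We claim that $\Delta\notin E+U$ for large $p$. Otherwise, along a sequence $p\to\infty$, we have $\Delta=f_p+u_p$ with $f_p\in E\cap Y$ and $u_p\in U$. The functions $f_p$ are bounded in the finite-dimensional space $E\cap Y$, so we may assume that $f_p\to f$ in $Y$. Since $\Delta\to0$ in $\Hol$, we get $u_p\to-f$ in $\Hol$, and hence $f\in U$. Then $\limsup\|\Delta\|_Y\leq2N/3$, contrary to \eqref{eq:delta}.

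By the Hahn--Banach theorem there is a continuous linear functional $L$ on $\Hol$ with $L(\Delta)=N$ and $|L|\leq N$ on $E+U$. It vanishes on $E$, and its norm on $Y$ is at most $3$. \qed

\subsection{Proof of Proposition~\ref{prop:theta}}\label{subs:theta}
For an entire function $A\not\equiv0$ put
\[
\kappa(A)=\sup\{|f'(0)|: f\in\B,\ \|f\|_\infty\leq1,\ f/A\text{ is entire}\}.
\]
This quantity does not increase when $A$ is multiplied by an entire function. It is also upper semicontinuous on $\Hol\setminus\{0\}$. Indeed, the unit ball of $\B$ is compact in $\Hol$, and divisibility passes to the limit by Hurwitz's theorem. The point of the next lemma is that $\tau$ does not depend on $m$.

\begin{lemma}\label{lem:kappa}
Let $A(z)=\prod_j\cos a_jz$ be a finite, possibly empty, product with $a_j>0$ and $\delta=\pi-\sum_ja_j>0$. For every $\eta>0$ there is $\tau\in(\delta/2,\delta)$ such that
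\[
\kappa\bigl(A(z)\cos^m(\tau z/m)\bigr)<\eta\qquad\text{for all sufficiently large }m.
\]
\end{lemma}
\begin{proof}
Fix $\theta\in(0,1)$. Consider the harmonic measure of the slit in the domain $\{|\zeta|<2\}\setminus[-\theta,\theta]$. Let $\omega\in(0,1)$ be its infimum over the real points $x$ with $\theta<|x|\leq\pi/2$. Choose $\tau\in(\delta/2,\delta)$ so that $\sigma=(\delta-\tau)/\tau\leq\omega\theta^2/2$.

Let $f(z)=A(z)\cos^m(\tau z/m)T(z)$ lie in the unit ball of $\B$, with $T\not\equiv0$ entire. Outside the disks of radius $1/a$ about its zeros, $|\cos az|\gtrsim e^{a|\Im z|}$. By the maximum principle, $\|f/A\|_\infty\leq C_A$, where $C_A$ depends only on $A$. In the same way, $T$ is bounded on $\R$ and has exponential type at most $\delta-\tau$. The function $S(\zeta)=T(m\zeta/\tau)/C_A$ is therefore bounded on $\R$, has type at most $\sigma m$, and satisfies $|S(x)||\cos x|^m\leq1$ on $\R$. In particular,
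\begin{equation}\label{eq:near}
\log|S(x)|\leq m(x-\pi n)^2\qquad\text{for }|x-\pi n|\leq1,\ n\in\Z.
\end{equation}

Put $M=\sup_\R\log|S|$. On the circles $|\zeta-\pi n|=2$ we have $\log|S|\leq M+2\sigma m$. If $M>m\theta^2$, then \eqref{eq:near} and the two-constants theorem, applied in the translates of the slit disk by $\pi n$, give
\[
M\leq\omega m\theta^2+(1-\omega)(M+2\sigma m).
\]
So in all cases $M\leq m\theta^2+2\sigma m/\omega\leq2m\theta^2$. Combining this with \eqref{eq:near}, we get
\[
\log|S(t)|\leq2m\min(t^2,\theta^2)\leq4mx^2+4m\min((t-x)^2,\theta^2),\qquad t,x\in\R.
\]
Since $\int_\R\min(s^2,\theta^2)s^{-2}\,ds=4\theta$, inequality \eqref{eq:poisson} yields
\[
\log|S(x+iy)|\leq\sigma m|y|+4mx^2+\frac{16}{\pi}m\theta|y|\leq4mx^2+6m\theta|y|.
\]
For $m\geq4/\theta^2$ it follows that $|S|\leq e^7$ on the circle $|\zeta|=1/(m\theta)$. Hence $|S'(0)|\leq e^7m\theta$. The function $f/T$ is even and equals $1$ at the origin, so
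\[
|f'(0)|=|T'(0)|=\frac{C_A\tau}{m}|S'(0)|\leq e^7\pi C_A\theta.
\]
It remains to take $\theta$ small.
\end{proof}

We now construct finite products of cosines $A_n$, of type $\pi-\delta_n$, and numbers $s_n>n$. Start with $A_0=1$ and $\delta_0=\pi$. At step $n$, apply Lemma~\ref{lem:kappa} to $A_{n-1}$ with $\eta=1/n$. It gives $\tau_n\in(\delta_{n-1}/2,\delta_{n-1})$, and we put $\delta_n=\delta_{n-1}-\tau_n$. Choose $m_n\geq2$ so large that the conclusion of the lemma holds and
\begin{equation}\label{eq:mn}
\frac{8}{m_n}\leq\varphi\Bigl(\pi-\frac{\delta_n}{4}\Bigr),\qquad \frac{\pi^2s_l^2}{m_n}\leq2^{-n}\quad(1\leq l<n).
\end{equation}
Next choose $a_{n,1},\dots,a_{n,m_n}\in(0,2\tau_n/m_n)$ with sum $\tau_n$, and put $A_n=A_{n-1}\prod_j\cos a_{n,j}z$. By upper semicontinuity, $\kappa(A_n)<1/n$ if these numbers are close enough to $\tau_n/m_n$. We also arrange that the ratio of any two of the numbers $a_{l,j}$, $l\leq n$, with different indices is irrational. This excludes only countably many proper affine subspaces of the hyperplane $\sum_ja_{n,j}=\tau_n$. Finally, Dirichlet's approximation theorem gives $s_n>n$ with $A_n(s_n)>1-2^{-n}$.

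The numbers $\tau_n$ decrease, $\sum_n\tau_n=\pi$, and $\sum_ja_{n,j}^2\leq2\tau_n^2/m_n$. Let $\xi_n=\sum_j\pm a_{n,j}$, where all signs are independent and uniformly distributed, and let $\nu$ be the distribution of $\sum_n\xi_n$. It is an even probability measure on $[-\pi,\pi]$, and
\[
\Theta(z)=\widehat\nu(z)=\prod_{n,j}\cos a_{n,j}z.
\]
No two factors have a common zero, which proves (a).

Let $\pi-\tau_n/2\leq t<\pi-\tau_{n+1}/2$. Since $|\xi_l|\leq\tau_l$ for all $l$, the inequality $\sum_l\xi_l\geq t$ forces $\xi_n\geq\tau_n/2$. Also $t<\pi-\delta_n/4$. Chebyshev's inequality and \eqref{eq:mn} give $\nu([t,\pi])\leq8/m_n\leq\varphi(t)$. On $[0,\pi-\tau_1/2]$ the function $\varphi$ is bounded away from zero, and (b) follows.

For numbers $\alpha_j\in[-1,1]$ we have $1-\prod\alpha_j\leq\sum(1-\alpha_j)$. Hence, by \eqref{eq:mn},
\[
1-\Theta(s_n)\leq2^{-n}+\sum_{l>n}\frac{s_n^2\tau_l^2}{m_l}\leq2^{1-n}.
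\]
Thus $\int|e^{-is_nt}-1|^2\,d\nu(t)=2-2\Theta(s_n)\to0$. This gives (c) with $\mathcal S=\{s_n\}$.

Finally, $\kappa(\Theta)\leq\kappa(A_n)$ for all $n$, so $\kappa(\Theta)=0$. Since $\Theta(0)=1$ and $\Theta'(0)=0$, every entire $T$ with $T\Theta\in\B$ satisfies $T'(0)=0$. The class of such $T$ is invariant under the map $T\mapsto(T-T(0))/z$, and therefore it contains only constants. If $T$ is as in (d) and $T_N$ is its Taylor polynomial of degree $N-1$, then $(T-T_N)/z^N$ belongs to this class. Hence $T$ is a polynomial. \qed

\end{document}
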